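# Exactly solvable topological interfaces and lossless control of chiral modes in a 2D optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sublattice offset that grows linearly in space divides a Haldane lattice into topological and trivial regions, and binds chiral modes to the lines between them. We show that this system is unitarily equivalent to a time-reversal-symmetric domain wall. The equivalence is exact on the lattice, for every slope and every strength of the Haldane term, and it is generated by next-nearest-neighbor hopping alone. The topological region can therefore be created, resized or reversed in chirality in a finite time and without any excitation, even in the presence of a gapless Fermi sea. One such protocol modulates the Haldane term over a single Bloch period, and comes within a factor $\pi/2$ of the speed limit. For a $\pi$-flux variant of the lattice, we obtain the chiral modes in closed form and load them with unit efficiency from a single column of sites. These modes outrun all bulk states, which allows their chirality to be imaged without momentum selection. They also survive smooth traps much deeper than the gap. Finally, we evaluate their backscattering by weak disorder in closed form.

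## I. Introduction

Since the discovery of the quantum Hall effect, the topology of Bloch bands has been tied to the existence of one-way channels at the boundary of a sample [1]. The Haldane model showed that such channels require no net magnetic field [2]. Its realization in a shaken optical lattice [3], and the measurement of Chern numbers with cold atoms [4], raised the prospect of preparing and watching these channels directly.

Goldman *et al.* [5] proposed to place them inside the atomic cloud, by letting the sublattice offset of the Haldane model vary in space. Their analysis relied on a local-density approximation (LDA) and on simulations. For a linear offset, they found a pair of chiral modes whose separation is set by the next-nearest-neighbor (NNN) hopping. A tailored wave packet populated one of these modes with about 90% efficiency, and a wide one with about 30%.

Chiral motion has since been observed at potential steps in driven lattices [6] and at the wall of a rotating gas [7]. Populating the modes remains delicate in the Haldane regime, where the initial state must match their momentum and transverse profile [6,8]. Injection from a reservoir [9], possibly followed by postselection [10], is an alternative, but it also leaves atoms in other states.

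In this work, we solve the linear interface of Ref. [5] in terms of a simpler system, and turn the solution into a control method. There are three main results.

1. The interface Hamiltonian is an exact unitary transform of a trivial domain wall. Its entire spectrum is independent of the Haldane term.
2. The interfaces can be created, moved and reversed with **exactly zero excitation, in a finite time, for every initial state**, using no hopping beyond NNN.
3. In a $\pi$-flux lattice, the chiral band is known in closed form and can be loaded with **unit efficiency**, for an arbitrary wave function along the interface.

All results are analytical. The numbers that we quote, apart from those of Ref. [5], are evaluations of closed formulas.

### A. Engineered interfaces and the preparation of topological states

Smooth interfaces are usually described by a continuum Dirac equation, whose bound states [11] and wave-packet dynamics [12] are well understood. That description is asymptotic in the slope of the mass. Exact lattice solutions are known for sharp boundaries and sharp domain walls [13].

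Preparing a topological region is a separate problem, since the Chern number of a uniform system is conserved under unitary evolution [14]. Counterdiabatic driving [15] reduces the excitations produced by a uniform ramp [16], but the exact counterdiabatic term becomes long-ranged at a continuous transition [17]. Inhomogeneous ramps [18] and wire-by-wire growth [19] are adiabatic, and thus approximate at any finite speed. Optimal local preparation has recently been addressed for specially constructed target states [20].

Two further lines of work are close to ours. Moving Majorana domain walls have been studied through moving frames and optimal control, and they exhibit a critical velocity [21]. Exact counterdiabatic protocols have been found for one-dimensional pumps and finite chains [22]. To our knowledge, no exact finite-range protocol was known for the chiral interfaces of a two-dimensional lattice.

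Our basic tool is the momentum-space phase that removes the hopping from a tilted single band in Wannier–Stark theory [23]. The new observation is that a *staggered* tilt removes only the term responsible for the Chern number, and leaves the rest of the Hamiltonian unchanged.

### B. Outline

Section II defines the model, and Sec. III establishes the equivalence. Section IV presents the excitation-free protocols. Section V solves the $\pi$-flux interface and treats its loading and its response to a trap. Detection and disorder are discussed in Secs. VI and VII, and the implementation in Sec. VIII. Three technical proofs are given in the appendices.

## II. The lattice model and its linear interfaces

We consider non-interacting atoms on the sites $\mathbf r=(x,y)\in\mathbb Z^2$. We set $\hbar$ and the lattice spacing to one, and denote time by $\tau$. Momenta are defined by $(e^{ik_x}\psi)(x,y)=\psi(x+1,y)$, so that $x=i\partial_{k_x}$, and likewise along $y$.

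The operator $S=(-1)^{x+y}$ distinguishes the two sublattices. It anticommutes with $e^{\pm ik_x}$ and $e^{\pm ik_y}$, and therefore commutes with diagonal hops. The Hamiltonian is

$$
H(t')=-2t\cos k_y-2\bar J\cos k_x+S\big[F(x-x_0)+2iJ\sin k_x+4t'\cos k_x\sin k_y\big].\tag{1}
$$

Vertical bonds have amplitude $-t$, and the horizontal bond starting at $\mathbf r$ has amplitude $-\bar J+(-1)^{x+y}J$. The offset is $\Delta_{AB}=2F(x-x_0)$, with $F>0$. The last term is the imaginary NNN hopping of the Haldane model.

Two geometries will be used.

* **The brickwall lattice**, $\bar J=J=t/2$. This is the model of Ref. [5], up to the orientation of the axes, with $t=t_{\rm NN}$, $t'=t_{\rm NNN}$ and $F=\delta_{\max}/2L_x$. The reference values used there are $F=0.1t$ and $t'=0.4t$.
* **The $\pi$-flux lattice**, $\bar J=0$ and $J>0$. Its uniform version is a standard Chern insulator [24].

In both cases, the Dirac points lie at $\mathbf k=(0,\pm k_D)$, with $\cos k_D=-\bar J/t$. Their local masses are $F(x-x_0)\pm4t'\sin k_D$. These have opposite signs, so that the local Chern number is $\pm1$, in the strip

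$$
|x-x_0|<|\lambda|\sin k_D,\qquad \lambda\equiv 4t'/F .\tag{2}
$$

The borders of this strip are the two interfaces of Ref. [5]. At $t'=0$, they merge into a time-reversal-symmetric domain wall between two trivial regions.

## III. Topological interfaces as displaced domain walls

### A. The general strategy

Consider any lattice Hamiltonian of the form

$$
H[h]=T+S\big[\mathbf F\cdot\mathbf r-m_0+h(\mathbf k)\big],\qquad h(\mathbf k)=\sum_{\mathbf R}h_{\mathbf R}\,e^{i\mathbf k\cdot\mathbf R}.\tag{3}
$$

Here $h$ is real, and the sum runs over finitely many translations $\mathbf R$ that preserve the sublattices. The operator $T$ is bounded and invariant under these translations. Assume that $\mathbf F\cdot\mathbf R\neq0$ for every term in $h$, and define the real function

$$
\chi(\mathbf k)=\sum_{\mathbf R}\frac{h_{\mathbf R}}{i\,\mathbf F\cdot\mathbf R}\,e^{i\mathbf k\cdot\mathbf R}.
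$$

The unitary $e^{i\chi}$ commutes with $T$ and with $S$, because it is a function of the translations $e^{i\mathbf k\cdot\mathbf R}$. It also satisfies $e^{i\chi}\,\mathbf r\,e^{-i\chi}=\mathbf r+\nabla_{\mathbf k}\chi$. Since $\mathbf F\cdot\nabla_{\mathbf k}\chi=h$, we obtain

$$
H[h]=e^{i\chi}\,H[0]\,e^{-i\chi}.\tag{4}
$$

The generator $\chi$ is a hopping Hamiltonian that uses the same bonds as $h$.

For the honeycomb Haldane model, Eq. (4) holds for every orientation of the interface that is not parallel to an NNN bond. In Eq. (1), the vertical NNN bonds are absent, as in Ref. [5], so that the condition is met. We arrive at our first result,

$$
\boxed{\,H(t')=U_\lambda\,H(0)\,U_\lambda^\dagger,\qquad U_\lambda=\exp\big(i\lambda\sin k_x\sin k_y\big).\,}\tag{5}
$$

It holds for all values of $t$, $\bar J$, $J$, $F$, $x_0$ and $t'$.

### B. On the role of time-reversal-symmetry breaking

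The unitary $U_\lambda$ conserves $k_y$. Hence **every band $E_n(k_y)$ of the interface system is independent of $t'$**, and so are all gaps and group velocities. Reference [5] noted, as a surprise, that the dispersion of the chiral modes barely changed with $t_{\rm NNN}$. On the infinite lattice, it does not change at all.

What does change is the position of the states:

$$
U_\lambda^\dagger\,x\,U_\lambda=x-\lambda\cos k_x\sin k_y .\tag{6}
$$

The two valleys are displaced in opposite directions, by $\mp\lambda\sin k_D$, in agreement with Eq. (2). The Chern strip is thus a trivial domain wall whose two valleys have been pulled apart.

This has a counterintuitive consequence. For an armchair interface, both valleys project onto the same momentum, and the counter-propagating modes can hybridize. By Eq. (4), the resulting gap stays exactly the same, however far apart $t'$ moves them.

## IV. Creating and steering interfaces without excitations

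### A. Exact counterdiabatic driving

Let $t'(\tau)$ be any differentiable ramp, and let $\psi_0(\tau)=e^{-iH(0)\tau}\psi_0$. By Eq. (5), the state $U_{\lambda(\tau)}\psi_0(\tau)$ solves the Schrödinger equation for

$$
H_{\rm cd}(\tau)=H\big(t'(\tau)\big)-\dot\lambda\,\sin k_x\sin k_y .\tag{7}
$$

The added term is a real NNN hopping, of amplitude $\dot t'/F$, with opposite signs on the two diagonals. Every eigenstate of the initial Hamiltonian follows the corresponding instantaneous eigenstate, at any speed of the ramp.

For fermions, the one-body density matrix evolves by the same conjugation. An initial Fermi distribution $n_F[H(0)]$ therefore becomes $n_F[H(t')]$, at the same temperature and chemical potential. In particular, **the ground state of the trivial wall evolves exactly into the ground state that contains the Chern strip**. This holds for an infinitely long strip, although its chiral modes are gapless.

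There is no conflict with the conservation of the Chern number [14], because the strip has a finite width.

### B. A protocol based on the Haldane term alone

The real NNN hopping can be dispensed with. Suppose that the nearest-neighbor hopping is switched off for one Bloch period $T_B=2\pi/F_p$, during which

$$
H_p(\tau)=S\big[F_p\,x+4t_p(\tau)\cos k_x\sin k_y\big].\tag{8}
$$

The slope $F_p$ may differ from $F$. The zero of the offset is placed on a column of sites.

In the interaction picture of $SF_px$, the momentum $k_x$ is replaced by $k_x-SF_p\tau$. Using $S^2=1$, the remaining term becomes

$$
4t_p(\tau)\big[\cos(F_p\tau)\,S\cos k_x\sin k_y+\sin(F_p\tau)\,\sin k_x\sin k_y\big].
$$

These operators commute at different times. Moreover, $e^{-iSF_pxT_B}=1$, because $x$ is an integer. For any pulse with $\int_0^{T_B}t_p\cos(F_p\tau)\,d\tau=0$, the propagator is therefore exactly

$$
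U_{\delta\lambda},\qquad \delta\lambda=-4\int_0^{T_B}t_p(\tau)\sin(F_p\tau)\,d\tau .\tag{9}
$$

The simplest choice is $t_p(\tau)=-t_p$ during the first half of the period, and $+t_p$ during the second. It gives

$$
\delta\lambda=16\,t_p/F_p .\tag{10}
$$

After the pulse, one restores the Hamiltonian (1), with $t'$ increased by $F\,\delta\lambda/4$. Since $U_{\delta\lambda}U_\lambda=U_{\lambda+\delta\lambda}$, every eigenstate is mapped onto the new eigenstate with the same energy.

Starting from $\lambda=0$, the pulse creates the topological region. With $\delta\lambda=-2\lambda$, it reverses its Chern number. The mechanism is the resonant transport known from driven Wannier–Stark ladders [23]. Here the opposite forces on the two sublattices compensate the opposite signs of their Haldane hopping, so that both are displaced in the same way.

### C. The speed limit

Let $\mathcal U$ be the propagator of any Hamiltonian $H'(\tau)$, and let $v_{\max}(\tau)=\|[H'(\tau),x]\|$ be its largest velocity along $x$. The Heisenberg equation gives $\|\mathcal U^\dagger x\,\mathcal U-x\|\le\int v_{\max}\,d\tau$. By Eq. (6), realizing $U_{\delta\lambda}$ thus requires

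$$
\int v_{\max}\,d\tau\ \ge\ |\delta\lambda| .\tag{11}
$$

The two-step pulse has $v_{\max}=4|t_p|$, and hence $\int v_{\max}\,d\tau=(\pi/2)|\delta\lambda|$. No protocol with the same maximal velocity is faster by more than a factor $\pi/2$.

## V. The closed-form interface

We now turn to the $\pi$-flux lattice, with $x_0=0$.

### A. The chiral band and its gap

We introduce

$$
\varepsilon=-2t\cos k_y,\qquad z=2J/F,\qquad c=I_1(2z)/I_0(2z),
$$

where $I_n$ are modified Bessel functions. At $t'=0$, the Hamiltonian reads

$$
H(0)=\varepsilon+D,\qquad D=SL,\qquad L=F(x+iz\sin k_x)=iF(\partial_{k_x}+z\sin k_x).
$$

The operator $D$ is self-adjoint and anticommutes with $\varepsilon$. This gives the supersymmetric structure [25]

$$
H(0)^2=\varepsilon^2+L^\dagger L .\tag{12}
$$

The kernel of $L$ is spanned by $e^{z\cos k_x}$, which in real space is the normalized profile

$$
\phi(x)=I_x(z)/\sqrt{I_0(2z)} .
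$$

For any longitudinal wave function $a(y)$, the Hamiltonian $H(0)$ acts on $\phi(x)a(y)$ as $\varepsilon$. Applying Eq. (5), we find the exact eigenstates $e^{ik_yy}\phi_{k_y}(x)$ of $H(t')$:

$$
E=-2t\cos k_y,\qquad 
\hat\phi_{k_y}(k_x)=\frac{\exp\big(z\cos k_x+i\lambda_y\sin k_x\big)}{\sqrt{I_0(2z)}},\qquad \lambda_y\equiv\lambda\sin k_y .\tag{13}
$$

Here $k_y\in(-\pi,\pi]$, and the hat denotes the Fourier transform. We call this family the chiral band. At zero energy, its velocity is $\pm2t$ and its curvature vanishes.

In these states, $\langle\cos k_x\rangle=c$ and $\langle\sin^2k_x\rangle=c/2z$. Since $x\hat\phi_{k_y}=-(iz\sin k_x+\lambda_y\cos k_x)\hat\phi_{k_y}$, we obtain

$$
\langle x\rangle=-c\,\lambda\sin k_y,\qquad \mathrm{Var}(x)=\frac{zc}{2}+\lambda_y^2\rho^2,\qquad \rho^2\equiv1-\frac{c}{2z}-c^2 .\tag{14}
$$

For large $z$, one has $c\simeq1$ and $\rho^2\simeq1/8z^2$. The Haldane term thus displaces the modes while hardly broadening them.

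Let $F^2\mu_n$, with $0<\mu_1\le\mu_2\le\dots$, be the nonzero eigenvalues of $L^\dagger L$. By Eq. (12), all remaining states have energies

$$
E=\pm\sqrt{4t^2\cos^2k_y+F^2\mu_n}.\tag{15}
$$

The chiral band is therefore alone in the window $|E|<g\equiv F\sqrt{\mu_1}$. In Appendix A, we prove that

$$
\max(1,\,2z-5)\ \le\ \mu_1\ \le\ 2z/c-1\tag{16}
$$

for all $z>0$. For $J=t$ and $F=0.1t$, the gap $\Delta_{\rm gap}=2g$ lies between $1.18t$ and $1.26t$, for every $t'$.

The same states also constrain the brickwall lattice. Its Hamiltonian is the $\pi$-flux one with $J=t/2$, plus the term $-t\cos k_x$, whose variance in the state (13) is $t^2\rho^2$. For integer $x_0$, and for every $k_y$ and $t'$, the brickwall thus has an eigenvalue within $t\rho$ of $-t(2\cos k_y+c)$.

At $F=0.1t$, one finds $c\approx0.975$ and $\rho\approx0.036$. The reference curve crosses zero at $k_y\approx2.08$, with slope $1.75t$. This agrees with the values $2.1$ and $1.7t$ found numerically in Ref. [5].

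### B. Loading with unit efficiency

Equation (14) identifies an obstacle to direct loading. The center of the mode depends on $k_y$. No product state $\psi(x)a(y)$ with a spread in $\sin k_y$ can therefore lie in the chiral band when $t'\ne0$. At $t'=0$, the obstacle disappears, since all momenta share the profile $\phi$.

This suggests the following sequence. The atoms start in the column $x=0$, in an arbitrary state $a(y)$.

1. With all other terms off, horizontal hopping spreads $\delta_{x,0}$ into $\phi(x)$. Appendix B gives column-dependent amplitudes, of modulus at most $J$, that achieve this exactly in a time $1/F$.
2. The pulse (10) is applied, with $F_p=F$ and $t_p=t'/4$.
3. The Hamiltonian $H(t')$ is switched on.

After a total time $(1+2\pi)/F$, the state is

$$
U_\lambda(\phi\otimes a)=\int_{-\pi}^{\pi}\frac{dk_y}{2\pi}\,\hat a(k_y)\,e^{ik_yy}\,\phi_{k_y}(x).\tag{17}
$$

**Every atom is in the chiral band, with its initial momentum distribution.** By linearity, the same holds for mixed states and for many non-interacting atoms. Choosing $\hat a$ near $k_y=\pm\pi/2$ selects one of the two interfaces.

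If only global controls are available, step 1 can be replaced by a slow ramp of $J$ at $t=t'=0$. The gap along this ramp is at least $F$, by Eq. (16). The adiabatic theorem [26] then makes the error arbitrarily small, uniformly in $a$.

### C. Adding an external trap

The LDA criterion of Ref. [5] requires the trapping potential along the interface to stay below $\Delta_{\rm gap}$. This condition is not necessary, because the chiral band is separated from the other bands at every $k_y$.

Let $V(y)$ be a bounded potential, whose first and second differences are at most $f$ and $\kappa$ in modulus. Define $w=|\lambda|f$ and $\Gamma=1/g+4t/g^2$. We show in Appendix C that an atom prepared in the state (17) leaves the chiral band with an amplitude of at most

$$
\delta(\tau)=\Gamma\big[2w+\tau\,(2t|\lambda|\kappa+2wf+3w^2)\big].\tag{18}
$$

Its full state obeys

$$
\big\|\psi(\tau)-U_\lambda\big(\phi\otimes e^{-i(\varepsilon+V)\tau}a\big)\big\|\le\delta(\tau)+\tau\big[\lambda^2\kappa/2+w\,\delta(\tau)\big].\tag{19}
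$$

The depth of the trap does not enter these bounds. For a smooth trap of length $\ell$, one has $f=O(1/\ell)$ and $\kappa=O(1/\ell^2)$. Both errors are then $O(1/\ell)$ over the crossing time $\tau\sim\ell/t$, for any fixed depth. The constants are not optimized, and the bounds are informative only for long traps.

The atoms thus move as in a single chain with Hamiltonian $\varepsilon+V$. Semiclassically, a packet launched at $k_y=\pi/2$ advances until $V$ has risen by $2t$, and then returns along the other interface. The relevant scale is $2t$, which remains finite as $F\to0$, whereas $\Delta_{\rm gap}\simeq4\sqrt{JF}$ vanishes.

## VI. Wave-packet dynamics and the detection of chirality

Unidirectional motion alone does not establish chirality, as it also occurs on the trivial wall. Reference [5] therefore proposed to scan the initial momentum, and to remove the bulk signal with a differential measurement. Neither step is needed in the $\pi$-flux lattice, which we now consider without a trap.

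### A. Loaded clouds

In the chiral band, the time evolution multiplies the state by $e^{-i\varepsilon\tau}$. This factor commutes with $x$, and shifts $y$ by $2t\tau\sin k_y$. Equation (14) then gives, at all times,

$$
\langle xy\rangle_\tau=\langle xy\rangle_0-2tc\lambda\,\langle\sin^2k_y\rangle\,\tau .\tag{20}
$$

An atom loaded from a single site has $\langle\sin^2k_y\rangle=1/2$. The cloud shears at the constant rate $-tc\lambda$. This rate vanishes on the trivial wall, and its sign is the chirality.

### B. Arbitrary clouds

The bulk states are strictly slower than the fastest chiral states. Setting $u=4t^2\cos^2k_y$ in Eq. (15), we have $(dE/dk_y)^2=u(4t^2-u)/(u+F^2\mu_n)$. Maximizing over $u$ and $n$ gives

$$
|dE/dk_y|\ \le\ v_1\equiv\sqrt{4t^2+g^2}-g\ <\ 2t .\tag{21}
$$

For $J=t$ and $F=0.1t$, Eq. (16) yields $v_1<1.5t$.

To translate this into a statement about images, decompose the Hilbert space into the invariant subspaces on which $H$ acts as one of the functions $E(k_y)$ in Eqs. (13) and (15). The operator $e^{i\xi y/\tau}$ shifts $k_y$ by $\xi/\tau$, and tends strongly to the identity as $\tau\to\infty$. On each subspace,

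$$
e^{i\xi y/\tau}e^{-iH\tau}\psi=e^{-iH\tau}e^{i\xi E'(k_y)}\psi+o(1).
$$

By Fourier synthesis, the same relation holds for any bounded continuous function of $y/\tau$. Take such a function $p\geq 0$ that vanishes on $[-v_1,v_1]$. Only the chiral band then contributes, and

$$
\lim_{\tau\to\infty}\sum_y p(y/\tau)\,|\psi(x,y,\tau)|^2=\int_{-\pi}^{\pi}\frac{dk_y}{2\pi}\,p(2t\sin k_y)\,|\hat a(k_y)|^2\,|\phi_{k_y}(x)|^2 .\tag{22}
$$

Here $\psi$ is any initial state, and $\hat a$ is its component in the chiral band.

The part of the cloud with $|y|>v_1\tau$ is thus asymptotically **free of bulk background**, whatever the initial width or temperature. By Eq. (14), it is centered on the straight line

$$
x=-\frac{2c\,t'}{tF}\,\frac{y}{\tau}.
$$

The tilt of this line displays the chirality in one density image.

## VII. Backscattering by weak disorder

Increasing $t'$ separates the two interfaces, and is expected to suppress backscattering [5]. The exact modes show how far this goes.

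Let $\alpha=(z+\lambda_y)/2$ and $\beta=(z-\lambda_y)/2$. Expanding Eq. (13) in powers of $e^{\pm ik_x}$ gives, for $x\ge0$,

$$
\phi_{k_y}(x)=\frac{\beta^{x}}{\sqrt{I_0(2z)}}\sum_{j\ge0}\frac{(\alpha\beta)^j}{j!\,(j+x)!}.
$$

Either of the reflections $x\to-x$ and $k_y\to-k_y$ exchanges $\alpha$ and $\beta$. It follows that

$$
\phi_{k_y}(x)\,\phi_{-k_y}(x)=\frac{I_x(\zeta)^2}{I_0(2z)},\qquad \zeta=\sqrt{z^2-\lambda_y^2}.
$$

For $|E|<g$, the only elastic process is $k_y\to-k_y$. For independent on-site energies of zero mean and variance $\sigma^2$, its golden-rule rate is

$$
\gamma=\frac{\sigma^2}{2t|\sin k_y|}\,\frac{\sum_x|I_x(\zeta)|^4}{I_0(2z)^2}.\tag{23}
$$

The sum decreases monotonically as $|\lambda_y|$ grows from $0$ to $z$, where it equals one. At that point, the two modes occupy opposite half-planes and share only the column $x=0$.

Beyond that point, $|I_x(\zeta)|=|\mathcal J_x(\nu)|$, where $\mathcal J_x$ is an ordinary Bessel function and $\nu=\sqrt{\lambda_y^2-z^2}$. One has $\sum_x\mathcal J_x^2=1$ and $\sum_xx^2\mathcal J_x^2=\nu^2/2$. At least half of the weight therefore lies in $|x|\le\nu$, and the Cauchy–Schwarz inequality gives

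$$
\frac{1}{4(2\nu+1)}\le\sum_x\mathcal J_x(\nu)^4\le1 .
$$

At zero energy, **the exponential gain thus stops at $t'=J/2$**, where the second factor in Eq. (23) is $I_0(2z)^{-2}\simeq4\pi z\,e^{-8J/F}$. A larger $t'$ brings only an algebraic improvement. Better protection requires a smaller slope. This conclusion concerns the lowest order in $\sigma$.

## VIII. Experimental implementation

The linear offset can be produced by the two-wavelength lattice of Ref. [5]. In the brickwall geometry, the pulse (8) needs no additional laser beam.

Consider circular shaking with frequency $\omega$ and dimensionless amplitude $K$. Let $t_h$ and $t_v$ be the bare horizontal and vertical hoppings. The Fourier components of the matrix element between the sublattices are

$$
q_n=-\mathcal J_n(K)\Big[t_he^{ik_x}+t_v(\pm i)^n\big(e^{ik_y}+(-1)^ne^{-ik_y}\big)\Big],
$$

where the sign is the sense of rotation.

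In the high-frequency expansion [27], the nearest-neighbor hopping is $q_0$. It vanishes at the first zero of $\mathcal J_0$, namely $K\approx2.405$. The first correction is $S\sum_{n>0}(|q_n|^2-|q_{-n}|^2)/n\omega$. Even $n$ do not contribute, and odd $n$ give the Haldane term of Eq. (8), with

$$
t_p=\mp\frac{2t_ht_v}{\omega}\sum_{n=1,3,\dots}\frac{(-1)^{(n-1)/2}}{n}\,\mathcal J_n(K)^2\approx\mp0.5\,\frac{t_ht_v}{\omega}.
$$

The protocol therefore consists in shaking at this amplitude for one Bloch period, and reversing the rotation halfway through. For the parameters of Ref. [5], with $t/2\pi=200$ Hz, creating the full strip takes $50$ ms at $F_p=F$ and $t_p=0.1t$. Raising $F_p$ and $t_p$ together shortens the pulse in proportion.

Our exact statements concern the tight-binding Hamiltonians (1) and (8). Higher orders in $1/\omega$ are neglected, which requires the hoppings and the offset across the cloud to be small compared with $\omega$. By Duhamel's formula, a bounded unwanted term $\delta H$ changes the pulse propagator by at most $2\pi\|\delta H\|/F_p$. The trap should accordingly be weak or compensated during the pulse.

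The closed-form interface additionally requires a $\pi$ flux. This has been realized by laser-assisted tunneling [28], and would have to be combined with the diagonal hopping.

## IX. Concluding remarks and outlooks

We have shown that the linear topological interfaces of Ref. [5] are exact unitary images of a trivial domain wall. This allows one to prepare a state in a time-reversal-symmetric lattice, and to convert it without loss into a state of the topological system. In the $\pi$-flux geometry, it also provides explicit modes, unit loading efficiency and a background-free signature of chirality.

Equation (4) is not restricted to two bands or two dimensions. It applies to the Kane–Mele model without Rashba coupling, with opposite values of $\lambda$ for the two spins. It also applies to the Wilson–Dirac Hamiltonian

$$
\sum_j\gamma_j\sin k_j+\gamma_0\Big(\mathbf F\cdot\mathbf r+\sum_j\cos k_j\Big),
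$$

with $S$ replaced by $\gamma_0$, whenever all components of $\mathbf F$ are nonzero. The whole Wilson term is then removed by a momentum-space phase. The Dirac and Weyl interfaces of three- and four-dimensional topological insulators can thus be created by the analog of Eq. (7).

The method relies on a linear offset and on the absence of interactions. It does not cover the radial interface of Ref. [5]. Whether curved or interacting interfaces admit exact finite-range protocols remains open.

## Appendix A: Bounds on the gap

The $\mu_n$ are the nonzero eigenvalues of

$$
A=L^\dagger L/F^2=-\partial_k^2+z^2\sin^2k-z\cos k
$$

on $2\pi$-periodic functions. This Whittaker–Hill operator commutes with $k\to-k$, and its zero mode is even.

Let $u$ be an even eigenfunction with eigenvalue $\mu>0$. Then $Lu$ is a nonzero odd eigenfunction of $LL^\dagger/F^2$, with the same eigenvalue. The shift $k\to k+\pi$ turns that operator into $A$, and preserves oddness. Hence $\mu_1$ is the lowest eigenvalue of $A$ on $(0,\pi)$ with Dirichlet conditions.

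We use Barta's argument [29]. If $u>0$ on $(0,\pi)$, vanishes at both ends and satisfies $Au\ge mu$, then $\mu_1\ge m$. This follows by integrating against the positive Dirichlet ground state.

For $u=e^{b\cos k}\sin k$, one has $u''/u=-1-3b\cos k+b^2\sin^2k$. Choosing $b=z/3$ gives

$$
Au/u=1+\tfrac89z^2\sin^2k\ge1 .
$$

For $z\ge3/2$, take instead $u=\cosh(b\cos k)\sin k$, with $b=z-3/2$. Writing $s=\cos k$,

$$
Au/u=1+3bs\tanh(bs)+(z^2-b^2)(1-s^2)-zs .
$$

By concavity, $s\tanh(bs)\ge s^2\tanh b$. Also, $z^2-b^2\ge3b\ge3b\tanh b$. Finally, $b(1-\tanh b)\le2be^{-2b}\le1/e$. Therefore

$$
Au/u\ge1+3b\tanh b-z\ge2z-\tfrac72-\tfrac3e>2z-5 .
$$

For $z<3/2$, the first bound already exceeds $2z-5$.

For the upper bound, use the odd trial function $e^{z\cos k}\sin k$. Its Rayleigh quotient is $\langle\cos^2k\rangle/\langle\sin^2k\rangle=2z/c-1$, where the averages are taken with weight $e^{2z\cos k}$. This proves Eq. (16).

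## Appendix B: Exact preparation of the transverse profile

We use the flow-field approach to shortcuts to adiabaticity [30]. Let $\varphi_x=I_x(s)/\sqrt{I_0(2s)}$, which interpolates between $\delta_{x,0}$ at $s=0$ and $\phi(x)$ at $s=z$. With $c_s=I_1(2s)/I_0(2s)$, it satisfies

$$
\partial_s\varphi_x=\tfrac12(\varphi_{x-1}+\varphi_{x+1})-c_s\varphi_x .
$$

For $s>0$, define

$$
r_x=\frac{2}{\varphi_x\varphi_{x+1}}\sum_{x'>x}\varphi_{x'}\,\partial_s\varphi_{x'} .
$$

Subtracting consecutive tail sums gives $\partial_s\varphi_x=\tfrac12(r_{x-1}\varphi_{x-1}-r_x\varphi_{x+1})$. With $s=2J\tau$, this is the Schrödinger equation for

$$
H_{\rm load}=iJ\sum_xr_x\big(|x+1\rangle\langle x|-|x\rangle\langle x+1|\big),
$$

applied to every row. The target is reached at $\tau=z/2J=1/F$. The hopping can be made real at the cost of a final phase imprint $(-i)^x$.

It remains to show that $|r_x|\le1$. Set $b_x=\varphi_x(\varphi_{x+1}-c_s\varphi_x)$. Then $\sum_xb_x=0$, and

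$$
r_x=1+\frac{2}{\varphi_x\varphi_{x+1}}\sum_{x'>x}b_{x'} .
$$

The Turán inequality $I_x(s)^2\ge I_{x-1}(s)I_{x+1}(s)$ holds for all integers $x$ [31]. The ratio $\varphi_{x+1}/\varphi_x$ is therefore non-increasing, and $b_x$ changes sign only once, from positive to negative. Since its total sum vanishes, all its tail sums are non-positive. Hence $r_x\le1$.

The symmetry $\varphi_{-x}=\varphi_x$ and the normalization give $r_{-x-1}=-r_x$. Hence $r_x\ge-1$ as well.

## Appendix C: Error bounds in the presence of a trap

We follow the commutator method of adiabatic theory [26], keeping explicit constants. In the frame rotated by $U_\lambda$, the Hamiltonian is

$$
\tilde H=\varepsilon+D+V+W,\qquad W=U_\lambda^\dagger VU_\lambda-V=\int_0^1U_{u\lambda}^\dagger\,B\,U_{u\lambda}\,du,
$$

where $B=-i\lambda\sin k_x\,[\sin k_y,V]$.

A commutator of $V$ with $\sin k_y$ or $\cos k_y$ has norm at most $f$. A double commutator with these operators has norm at most $\kappa$. Hence

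$$
\|W\|\le w,\qquad \|[\varepsilon,W]\|\le2t|\lambda|\kappa,\qquad \|[V,W]\|\le wf+w^2 .
$$

The last bound combines $\|[V,B]\|\le wf$ with $\|U_{u\lambda}^\dagger VU_{u\lambda}-V\|\le uw$.

Let $P=|\phi\rangle\langle\phi|\otimes1$ and $Q=1-P$. Both commute with $\varepsilon$, $D$ and $V$. The operator $R=D^{-1}Q$ has norm $1/g$, commutes with $V$ and anticommutes with $\varepsilon$. Define

$$
G=R+2\varepsilon R^2,\qquad Y=QWP,\qquad X=GY .
$$

Then $\|G\|\le\Gamma$ and $\|X\|\le\Gamma w$. Direct multiplication gives $(\varepsilon+D)G=Q+G\varepsilon$. Using $PD=0$, we find

$$
[\varepsilon+D+V,\,X]=Y+Z,\qquad Z=G[\varepsilon+V,Y]+2[V,\varepsilon]R^2Y,
$$

with $\|Z\|\le\Gamma(2t|\lambda|\kappa+2wf+w^2)$.

Since $[\tilde H,P]=Y-Y^\dagger$, the operator $N=P-X-X^\dagger$ obeys

$$
[\tilde H,N]=Z^\dagger-Z-[W,X+X^\dagger].
$$

Both $X$ and $Z$ map the range of $P$ into that of $Q$. Thus $\|X+X^\dagger\|=\|X\|$ and $\|Z-Z^\dagger\|=\|Z\|$. It follows that

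$$
\|Qe^{-i\tilde H\tau}P\|\le\|e^{i\tilde H\tau}Pe^{-i\tilde H\tau}-P\|\le2\|X\|+\tau\|[\tilde H,N]\|\le\delta(\tau),
$$

which is Eq. (18).

Finally, the rotated state satisfies

$$
i\partial_\tau P\psi=(\varepsilon+V)P\psi+PWP\psi+PWQ\psi .
$$

We have $PBP=0$, because $\langle\sin k_x\rangle=0$ in the state $\phi$. Together with $\|U_{u\lambda}^\dagger BU_{u\lambda}-B\|\le u\lambda^2\kappa$, this gives $\|PWP\|\le\lambda^2\kappa/2$. The last term has norm at most $w\,\delta(\tau)$. Integrating in time and adding the leaked amplitude yields Eq. (19).

## References

[1] K. v. Klitzing, G. Dorda, and M. Pepper, Phys. Rev. Lett. **45**, 494 (1980); D. J. Thouless *et al.*, *ibid.* **49**, 405 (1982); Y. Hatsugai, *ibid.* **71**, 3697 (1993).

[2] F. D. M. Haldane, Phys. Rev. Lett. **61**, 2015 (1988).

[3] G. Jotzu *et al.*, Nature **515**, 237 (2014).

[4] M. Aidelsburger *et al.*, Nat. Phys. **11**, 162 (2015).

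[5] N. Goldman, G. Jotzu, M. Messer, F. Görg, R. Desbuquois, and T. Esslinger, Phys. Rev. A **94**, 043611 (2016), arXiv:1606.00015.

[6] C. Braun *et al.*, Nat. Phys. **20**, 1306 (2024), arXiv:2304.01980; A. Hesse *et al.*, arXiv:2508.20154.

[7] R. Yao *et al.*, Nat. Phys. **20**, 1726 (2024).

[8] M. F. Martínez and F. N. Ünal, Phys. Rev. A **108**, 063314 (2023).

[9] B. Wang, M. Aidelsburger, J. Dalibard, A. Eckardt, and N. Goldman, Phys. Rev. Lett. **132**, 163402 (2024).

[10] T. M. P. Lindhard and A. E. B. Nielsen, arXiv:2606.03438.

[11] R. Jackiw and C. Rebbi, Phys. Rev. D **13**, 3398 (1976); B. A. Volkov and O. A. Pankratov, JETP Lett. **42**, 178 (1985); T. L. van den Berg *et al.*, Phys. Rev. Research **2**, 023373 (2020).

[12] G. Bal, S. Becker, A. Drouot, C. Fermanian Kammerer, J. Lu, and A. B. Watson, SIAM J. Math. Anal. **55**, 4219 (2023).

[13] G. W. Semenoff, V. Semenoff, and F. Zhou, Phys. Rev. Lett. **101**, 087204 (2008); F. K. Kunst, G. van Miert, and E. J. Bergholtz, arXiv:1812.03099.

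[14] L. D'Alessio and M. Rigol, Nat. Commun. **6**, 8336 (2015); M. D. Caio, N. R. Cooper, and M. J. Bhaseen, Phys. Rev. Lett. **115**, 236403 (2015).

[15] M. Demirplak and S. A. Rice, J. Phys. Chem. A **107**, 9937 (2003); M. V. Berry, J. Phys. A **42**, 365303 (2009).

[16] S. Bandyopadhyay and A. Dutta, arXiv:2005.01455.

[17] A. del Campo, M. M. Rams, and W. H. Zurek, Phys. Rev. Lett. **109**, 115703 (2012); A. Chansky, arXiv:2610.26786.

[18] J. Dziarmaga and M. M. Rams, New J. Phys. **12**, 055007 (2010).

[19] X. Chen, M. Hermele, and D. T. Stephen, arXiv:2402.03433.

[20] X.-H. Yu and X. Gao, arXiv:2611.38459.

[21] M. S. Scheurer and A. Shnirman, arXiv:1305.4923; T. Karzig, G. Refael, and F. von Oppen, arXiv:1305.3626; T. Karzig, A. Rahmani, F. von Oppen, and G. Refael, arXiv:1412.5603.

[22] J. Chiel, C. Jarzynski, and J. Sau, arXiv:2402.10872; C. W. Duncan, arXiv:2403.12150.

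[23] G. H. Wannier, Phys. Rev. **117**, 432 (1960); T. Hartmann, F. Keck, H. J. Korsch, and S. Mossmann, New J. Phys. **6**, 2 (2004); H. J. Korsch and S. Mossmann, Phys. Lett. A **317**, 54 (2003).

[24] X.-G. Wen, F. Wilczek, and A. Zee, Phys. Rev. B **39**, 11413 (1989); Y. Hatsugai and M. Kohmoto, *ibid.* **42**, 8282 (1990).

[25] E. Witten, Nucl. Phys. B **188**, 513 (1981).

[26] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); S. Teufel, *Adiabatic Perturbation Theory in Quantum Dynamics* (Springer, 2003).

[27] A. Eckardt, Rev. Mod. Phys. **89**, 011004 (2017).

[28] C. J. Kennedy, W. C. Burton, W. C. Chung, and W. Ketterle, Nat. Phys. **11**, 859 (2015).

[29] J. Barta, C. R. Acad. Sci. Paris **204**, 472 (1937).

[30] S. Masuda and S. A. Rice, Phys. Rev. A **89**, 033621 (2014); A. Patra and C. Jarzynski, New J. Phys. **19**, 125009 (2017).

[31] V. R. Thiruvenkatachar and T. S. Nanjundiah, Proc. Indian Acad. Sci. A **33**, 373 (1951).
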